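# Sharp oracle properties for penalized and tapered likelihood in geostatistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study variable selection and estimation in spatial linear models with Gaussian errors and a tapered covariance matrix. Chu, Zhu and Wang (2011) treated a fixed number of covariates and a taper range of order $N^{1/2}$ for $N$ sites in the plane. We allow $p\gg N$ covariates, any dimension and any diverging range $\omega$. The global maximizer of the penalized tapered likelihood equals the oracle estimate once the $s$ nonzero coefficients exceed the optimal order $\{(\log p)/N\}^{1/2}$. Under natural conditions, its estimate of the covariance parameters is efficient if and only if $s=o(N^{1/2})$ and the taper $K$ satisfies $1-K(1/\omega)=o(N^{-1/2})$. In particular, the earlier claim of efficiency at $\omega\asymp N^{1/2}$ is false. A corrected estimate removes both restrictions. It is efficient for all parameters however slowly $\omega$ grows, with $s$ as large as a constant multiple of $N$. We also give matching upper and lower bounds for procedures that use only the covariances within the taper range.

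## 1. Introduction

A spatial linear model describes a response at $N$ sites by a regression on $p$ covariates plus a Gaussian process with covariance parameter $\theta$. Penalization selects the covariates. Covariance tapering [11] sets the covariances beyond a range $\omega$ to zero and so avoids factorizing a dense matrix. We ask how short the range, and how large the model, can be before the combination loses the oracle property. By this we mean that the true covariates are recovered and all parameters are estimated as efficiently as if those covariates were known and no tapering were used.

For independent errors, the oracle property of concave penalties goes back to Fan and Li [8], and one-step estimation to Zou and Li [29]. High-dimensional versions are known for global solutions [26] and for iterative algorithms [9, 27]. Results with an estimated covariance typically rest on independent groups or replicates [17, 20]. Recently, Zhou and Zhang [28] used cross-fitting of independent observations to obtain efficiency with $s=o(N^{1/3})$ active covariates.

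For one realization of a spatial process, Chu, Zhu and Wang [5] built on [18] to study penalized maximum likelihood with fixed $p$. They stated that tapering with $K(u)=(1-u)_+$ and $\omega\asymp N^{1/2}$ leaves the limiting distribution unchanged. Kaufman, Schervish and Nychka [16] had observed that the tapered score is biased and proposed an unbiased two-taper version. For a fixed range, Shaby and Ruppert [21] showed that the two-taper estimate is asymptotically normal with a sandwich covariance; see also [12, 22]. Furrer, Bachoc and Du [10] proved that the one-taper estimate is consistent whenever $\omega\to\infty$, without a rate or a limiting distribution. The efficiency results of [4, 7] concern infill asymptotics.

Here we determine when the oracle property holds.

1. The global maximizer of the penalized tapered likelihood selects the true model under a signal condition of optimal order, with $p\gg N$ (Theorem 3.2).
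2. Its estimate of the regression coefficients is efficient whenever $\omega\to\infty$ and $s=o(N)$. Its estimate of $\theta$ has a bias of exact order $1-K(1/\omega)+s/N$ (Theorems 3.3 and 3.4).
3. A corrected estimate has the full oracle property for every $\omega\to\infty$, with $s$ up to order $N$ (Theorem 4.1). This is the main result.

To our knowledge, the threshold in the second result and the efficiency in the third are new even for fixed $p$.

The corrected estimate combines the two-taper weights of [16], restricted likelihood [6, 15] and randomized trace estimation [14, 23]. The selection proof follows the strategies of [26, 27] and uses Maurey's sampling argument as in [19]. What is added there is uniformity in $\theta$ at no cost in $s$.

Section 2 defines the estimates. Section 3 treats the penalized tapered likelihood, and Section 4 the corrected estimate and lower bounds. Section 5 gives a counterexample to the efficiency claim of [5]. Proofs are in the Appendix.

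## 2. Penalization, covariance tapering and bias correction

### 2.1. Spatial linear model and penalized tapered likelihood

Let $\mathbf s_1,\dots,\mathbf s_N\in\mathbb R^d$ be the sites and $d_{ij}=\|\mathbf s_i-\mathbf s_j\|$. We observe
$$y=X\beta_0+\varepsilon,\qquad \varepsilon\sim N(0,\Gamma_0),\qquad \Gamma_0=\Gamma(\theta_0),$$
where $X$ is a deterministic $N\times p$ matrix with columns $x_j$. The support $S$ of $\beta_0$ has size $s\ge1$. The parameter space $\Theta\subset\mathbb R^q$ is fixed, compact and convex, and $\theta_0$ stays away from its boundary.

A *taper* is a nonincreasing function $K:[0,\infty)\to[0,1]$ that is continuous at $0$, with $K(0)=1$ and $K(u)=0$ for $u\ge1$. We call a function $K$ *positive definite* if $K(\|h\|)=\int e^{\mathrm i\xi^Th}\mu(d\xi)$ on $\mathbb R^d$ for a probability measure $\mu$. With $\circ$ the entrywise product, put
$$\Delta=[K(d_{ij}/\omega)],\qquad W(\theta)=\Gamma(\theta)\circ\Delta .$$
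The choice $\omega=\infty$ means no tapering. Subscripts $k,l\ge1$ on $\Gamma$ and $W$ denote derivatives in $\theta$. Define
$$\ell_{\rm T}(\beta,\theta)=-\tfrac12\log|W(\theta)|-\tfrac12(y-X\beta)^TW(\theta)^{-1}(y-X\beta),$$
$$Q(\beta,\theta)=\ell_{\rm T}(\beta,\theta)-N\sum_{j=1}^p p_\lambda(|\beta_j|).$$

The penalty is continuously differentiable on $[0,\infty)$ with $p_\lambda(0)=0$. For a fixed $a>1$, it satisfies
$$0\le p_\lambda'\le\lambda,\qquad p_\lambda'\ge\lambda/2\ \text{ on }[0,\lambda],\qquad p_\lambda'=0\ \text{ on }[a\lambda,\infty).$$
This covers SCAD [8] and the minimax concave penalty [25] for every $a>2$. Any global maximizer $(\hat\beta,\hat\theta)$ of $Q$ over $\mathbb R^p\times\Theta$ is called a PMLE$_{\rm T}$.

For $D\subset\{1,\dots,p\}$, let the columns of $O_D$ be an orthonormal basis of the orthogonal complement of the span of $X_D$. Set
$$P_D(\theta)=O_D\{O_D^TW(\theta)O_D\}^{-1}O_D^T .$$
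If $X_D$ has full rank, then $P_D=W^{-1}-W^{-1}X_D(X_D^TW^{-1}X_D)^{-1}X_D^TW^{-1}$. Write $P=P_S$, and write $P_0$ for the same matrix with $\Gamma_0$ in place of $W$. The *oracle estimate* $\beta^o(\theta)$ maximizes $\ell_{\rm T}(\cdot,\theta)$ over vectors supported on $S$.

### 2.2. The corrected estimate

**Algorithm 1.**

*Step 1.* Take any $\theta^*\in\Theta$, possibly depending on the data. Start from $\beta^{(0)}=0$ and let $\beta^{(i+1)}$ maximize
$$\ell_{\rm T}(\beta,\theta^*)-N\sum_jp'_\lambda(|\beta^{(i)}_j|)\,|\beta_j|. \tag{1}$$
Let $\hat S$ be the support after $\lceil\log_2N\rceil$ iterations.

*Step 2.* Let $\tilde\theta$ minimize the restricted criterion
$$\log|W|+\log|X_{\hat S}^TW^{-1}X_{\hat S}|+y^TP_{\hat S}\,y \tag{2}$$
over $\Theta$. Let $\check\beta$ maximize $\ell_{\rm T}(\cdot,\tilde\theta)$ over vectors supported on $\hat S$.

*Step 3.* Evaluate the following at $\tilde\theta$:
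$$M=WP_{\hat S},\quad A_k=(W^{-1}W_kW^{-1})\circ\Delta,\quad T_k=M^TA_kM,\quad H_{kl}=\tfrac12\operatorname{tr}(T_kW_l).$$
Put $U_k(\theta)=\frac12[y^TT_ky-\operatorname{tr}\{T_k\Gamma(\theta)\}]$. Starting from $\tilde\theta$, apply the map $\theta\mapsto\theta+H^{-1}U(\theta)$ a total of $\lceil\log_2N\rceil$ times, and call the result $\check\theta$. If a step is undefined, the output is arbitrary.

Only $W$ has to be factorized. The dense matrix $\Gamma$ enters through the last term of
$$\operatorname{tr}\{T_k\Gamma(\theta)\}=\operatorname{tr}\{A_k\Gamma(\theta)\}+\operatorname{tr}\{(T_k-A_k)W(\theta)\}+\operatorname{tr}R_k(\theta),$$
where $R_k(\theta)=(T_k-A_k)\{\Gamma(\theta)-W(\theta)\}$. We consider three versions.

- The *exact* version keeps $\operatorname{tr}R_k(\theta)$.
- The *randomized* version replaces it by $z^TR_k(\theta)W(\tilde\theta)^{-1}z$, for a single draw $z\sim N(0,W(\tilde\theta))$. This needs one product of $\Gamma(\theta)$ with a vector per iteration.
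- The *short-range* version omits it, and so uses only covariances at lags below $\omega$.

## 3. Asymptotic properties of PMLE$_{\rm T}$

### 3.1. Notation and assumptions

Limits are taken as $N\to\infty$. The sites, $X$, $p$, $\beta_0$, $\theta_0$, $\lambda$ and $\omega$ may all depend on $N$. For a matrix $A$, let $\|A\|$ and $\|A\|_F$ be the spectral and Frobenius norms, and put
$$A^\flat=\Gamma_0^{-1/2}A\Gamma_0^{-1/2},\qquad A^\sharp=\Gamma_0^{1/2}A\Gamma_0^{1/2},\qquad A^{[\xi]}=[A_{ij}e^{\mathrm i\xi^T(\mathbf s_i-\mathbf s_j)}].$$
The last map is conjugation by a diagonal unitary matrix. The number of nonzero entries of $v$ is $\|v\|_0$. Below, $L\ge1$ is fixed, and $C_0$ is a sufficiently large constant depending only on $L$, $a$ and $\Theta$.

**(A.1)** $\Gamma(\theta)$ is twice continuously differentiable. For $V=\Gamma$ and $V=W$, all $\theta\in\Theta$ and $|\alpha|\le2$, we have $V(\theta)\succeq L^{-1}\Gamma_0$ and $\|\{\partial^\alpha V(\theta)\}^\flat\|\le L$.

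**(A.2)** $x_j^T\Gamma_0^{-1}x_j\le LN$ for all $j$. For some integer $m\ge C_0s$, we have $v^TX^T\Gamma_0^{-1}Xv\ge L^{-1}N\|v\|^2$ whenever $\|v\|_0\le m$.

**(A.3)** $\lambda\ge C_0\{(t+\log p)/N\}^{1/2}$ and $\min_{j\in S}|\beta_{0j}|\ge C_0\lambda$, where $t\ge1$. In asymptotic statements, $t\to\infty$.

**(A.4)** $\delta:=\sup_\theta\max_{|\alpha|\le1}\|\{\partial^\alpha(\Gamma-W)(\theta)\}^\flat\|\to0$.

**(A.5)** $\operatorname{tr}\big([P_0\{\Gamma(\theta)-\Gamma_0\}]^2\big)\ge L^{-1}N\|\theta-\theta_0\|^2$ for all $\theta\in\Theta$.

Condition (A.2) is a lower bound on sparse eigenvalues. If $\Gamma_0$ is well conditioned, independent standard normal covariates satisfy it with high probability when $s\log(ep/s)\le cN$ for a small $c>0$ [3].

Condition (A.5) expresses identifiability with information of order $N$. For $E=\Gamma(\theta)-\Gamma_0$, its left side is at least $\|E^\flat\|_F^2-2s\|E^\flat\|^2$. Hence, for $s\le cN$, it follows (with a larger $L$) from the usual increasing-domain condition $\|E^\flat\|_F^2\gtrsim N\|\theta-\theta_0\|^2$; compare [2]. On a small ball around $\theta_0$, this condition in turn follows from a nonsingular limiting information matrix.

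Conditions (A.1) and (A.4) hold in two standard settings.

**(I)** Every unit cube contains at most $L$ sites, and $\Gamma(\theta)\succeq L^{-1}I$. The derivatives of order $|\alpha|\le2$ are continuous and satisfy $|\partial^\alpha\Gamma_{ij}(\theta)|\le\gamma_0(d_{ij})$, where $\gamma_0$ is bounded and nonincreasing with $\int_0^\infty u^{d-1}\gamma_0(u)\,du<\infty$.

**(II)** The sites are arbitrary. The model is Matérn with fixed smoothness $\nu>0$ and a nugget, that is, $\Theta\subset(0,\infty)^3$ and
$$\Gamma_{ij}(\theta)=\theta_11\{i=j\}+\int e^{\mathrm iu^T(\mathbf s_i-\mathbf s_j)}f_\theta(u)\,du,\qquad f_\theta(u)=\frac{\theta_2\theta_3^d}{(1+\theta_3^2\|u\|^2)^{\nu+d/2}} .$$
The taper is positive definite with $\int\|\xi\|^{2\nu+d+1}\mu(d\xi)<\infty$.

Setting (I) is the framework of [5, Section 4] with a weaker decay condition, in any dimension, and without stationarity. In setting (II) the sites may cluster, and sufficiently smooth Wendland tapers [24] qualify.

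**Proposition 3.1.** *In setting (I) or (II), suppose that $\omega\to\infty$. Then (A.1) holds for large $N$ with a suitable $L$, and (A.4) holds. In setting (II), $\delta=O(\omega^{-2})$. In setting (I) with a positive definite taper, (A.1) holds for every $\omega>0$.*

### 3.2. Variable selection

**Theorem 3.2.** *Under (A.1)–(A.3), with probability at least $1-3e^{-t}$, the following hold for all $\theta\in\Theta$ simultaneously.*

*(i) $\beta^o(\theta)$ has the same signs as $\beta_0$ and is the unique maximizer of $Q(\cdot,\theta)$.*

*(ii) The iterates of (1) with $\theta^*=\theta$ satisfy $\beta^{(i)}=\beta^o(\theta)$ for all $i\ge C_0+\frac12\log_2s$.*

*On this event, the PMLE$_{\rm T}$ are exactly the maximizers of $\ell_{\rm T}$ over $\theta\in\Theta$ and $\beta$ supported on $S$.*

Theorem 3.2 concerns the global maximizer, whereas [5] gives the existence of a good local one. It does not require $\theta$ to be consistently estimable. Thus it also applies to infill designs in setting (II), and to a fixed range in setting (I) with a positive definite taper. For fixed $p$ and $\beta_0$, (A.3) reduces to the familiar requirements $\lambda\to0$ and $N^{1/2}\lambda\to\infty$.

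### 3.3. Asymptotic normality and the efficiency threshold

For a nonzero $u\in\mathbb R^s$, put $\sigma_u^2=u^T(X_S^T\Gamma_0^{-1}X_S)^{-1}u$. This is the Cramér–Rao bound for $u^T\beta_S$ when $S$ and $\theta_0$ are known. With all matrices evaluated at $\theta_0$, define
$$\zeta_k=\tfrac12\{y^TP_0\Gamma_kP_0y-\operatorname{tr}(P_0\Gamma_k)\},\qquad \mathcal I_{kl}=\tfrac12\operatorname{tr}(P_0\Gamma_kP_0\Gamma_l),$$
$$b_k=\tfrac12\{\operatorname{tr}(PW_kP\Gamma_0)-\operatorname{tr}(W^{-1}W_k)\}.$$
Here $\zeta$ and $\mathcal I$ are the score and information of the untapered restricted likelihood in the true model. The matrix $\mathcal I$ differs from the Fisher information for known $\beta_0$ by $O(s)$. We call an estimate $\theta^\dagger$ *efficient* if $\mathcal I^{1/2}(\theta^\dagger-\theta_0)\to N(0,I_q)$ in distribution.

**Theorem 3.3.** *Under (A.1)–(A.5) and $s=o(N)$, the PMLE$_{\rm T}$ satisfies:*

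*(i) Sparsity: $\hat\beta$ has support $S$ with probability tending to one.*

*(ii) Asymptotic normality: $u^T(\hat\beta_S-\beta_{0S})/\sigma_u\to N(0,1)$ for every sequence $u\ne0$.*

*(iii) Expansion: $\|b\|=O(N\delta+s)$ and*
$$\hat\theta-\theta_0=\mathcal I^{-1}(\zeta+b)+o_p(N^{-1/2}+\|b\|/N).$$
*Hence $\hat\theta$ is efficient if and only if $\|b\|=o(N^{1/2})$.*

To find the exact order of $b$, put $\Lambda_i=\sum_j|\Gamma_{0,ij}|$ and assume the following.

**(B.1)** $\Gamma_0=\sum_kc_k\Gamma_k(\theta_0)$ with bounded coefficients $c_k$.

**(B.2)** $\sum_{d_{ij}\ge r_0}\Gamma_{0,ij}^2/(\Lambda_i\Lambda_j)\ge N/L$ for a fixed $r_0>0$.

**(B.3)** There is a nonconstant, nonincreasing, positive definite function $K^*$ with $1-K(u)\sim1-K^*(u)$ as $u\downarrow0$. In setting (I), also $\int_0^\infty u^{d+1}\gamma_0(u)^2du<\infty$.

Condition (B.1) says that the overall variance is estimated, and (B.2) that spatial dependence is not negligible. The first part of (B.3) holds for every positive definite taper. It also holds if $1-K(u)\sim cu^\alpha$ with $0<\alpha\le2$, by taking $K^*(u)=e^{-cu^\alpha}$. The second part is automatic for $d\ge2$, because $\gamma_0(u)=O(u^{-d})$.

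**Theorem 3.4.** *In setting (I) or (II), let $\omega\to\infty$ and $s=o(N)$. Assume (A.2), (A.3), (A.5) and (B.1)–(B.3). Then*
$$\|b\|\asymp N\{1-K(1/\omega)\}+s .$$
*Consequently, $\hat\theta$ is efficient if and only if $1-K(1/\omega)=o(N^{-1/2})$ and $s=o(N^{1/2})$.*

For the triangular and spherical tapers, the threshold is $\omega/N^{1/2}\to\infty$. On a square planar lattice such a range exceeds the diameter of the domain, so tapering creates no zeros at all. For twice differentiable Wendland tapers, the threshold is $\omega/N^{1/4}\to\infty$. No positive definite taper does better, since the proof shows that $1-K(1/\omega)\gtrsim\omega^{-2}$. Without tapering, the threshold is $s=o(N^{1/2})$.

## 4. Asymptotic properties under bias correction

### 4.1. The oracle property for every diverging range

Let
$$\rho(\xi)=\max_{|\alpha|\le1}\big\|\big(\{\partial^\alpha\Gamma(\theta_0)\}^{[\xi]}-\partial^\alpha\Gamma(\theta_0)\big)^\flat\big\|.$$
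We need one further condition.

**(A.6)** $K$ is positive definite and $\int\rho(\xi/\omega)\,\mu(d\xi)\to0$.

**Theorem 4.1.** *Under (A.1)–(A.6), the exact and randomized versions of Algorithm 1 satisfy:*

*(i) Sparsity: $\check\beta$ has support $S$ with probability tending to one.*

*(ii) Asymptotic normality: $\check\theta-\theta_0=\mathcal I^{-1}\zeta+o_p(N^{-1/2})$ and, for every sequence $u\neq0$,*
$$\Big(\sigma_u^{-1}u^T(\check\beta_S-\beta_{0S}),\ \mathcal I^{1/2}(\check\theta-\theta_0)\Big)\to N(0,I_{q+1}).$$

*The short-range version has the same $\check\beta$, and the expansion of $\check\theta$ has the additional term $O_p(s\delta/N)$.*

*In setting (I) with a positive definite taper, and in setting (II), conditions (A.1), (A.4) and (A.6) follow from $\omega\to\infty$ alone.*

Theorem 4.1 imposes no rate on $\omega$ and no bound on $s$ beyond (A.2) and (A.5). In setting (I), the number of nonzero entries per row of $W$ may therefore grow arbitrarily slowly. The short-range version is efficient when $s\delta=o(N^{1/2})$. In particular, it is efficient for every diverging range when $s=O(N^{1/2})$.

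### 4.2. Lower bounds

*The signal condition has optimal order when $s\le p/2$.* Consider the vectors equal to $\beta_*$ on $\{1,\dots,s-1,j\}$ and zero elsewhere, for $j=s,\dots,p$. By (A.2), their pairwise Kullback–Leibler divergences are at most $2LN\beta_*^2$. By Fano's inequality, every selector errs for one of them with probability at least
$$1-\frac{2LN\beta_*^2+\log2}{\log(p-s+1)},$$
even if $\theta_0$ is known.

*The condition $\omega\to\infty$ cannot be dropped.* If $\omega\le\bar\omega$, take sites $\bar\omega,2\bar\omega,\dots$ on a line, $\Gamma_{ij}=\theta2^{-|i-j|}$, and one covariate with values $1+(-1)^i$. Then $W=\theta I$, so the estimate is ordinary least squares. Its variance is asymptotically $5\theta_0/(6N)$, whereas the bound is $3\theta_0/(10N)$.

*The term $s\delta/N$ is unavoidable for short-range procedures* under (A.1)–(A.6), as the next result shows.

**Proposition 4.2.** *Let $N/s\ge2$ be an integer, $\omega\le s$, $K$ positive definite and $0<\delta_*\to0$. There are two models with $q=1$ that share their sites, design and covariances at lags below $\omega$, and that satisfy (A.1), (A.2) and (A.4)–(A.6) with $\delta=O(\delta_*)$. For any estimate $\theta^\dagger$, one of the two has a parameter with $\min_{j\in S}|\beta_{0j}|\ge1/2$ at which*
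$$\max_\pm\ \Pr\{\pm(\theta^\dagger-\theta_0)\ge s\delta_*/(2N)\}\ge\tfrac12-o(1).$$

A procedure that uses only covariances at lags below $\omega$ is the same function of the data in both models. It therefore cannot be efficient in both unless $s\delta_*=o(N^{1/2})$.

We have not optimized $C_0$ or treated data-driven choices of $\lambda$. Because of (A.5), the efficiency results do not cover infill asymptotics.

## 5. Examples

### 5.1. A counterexample at range $N^{1/2}$

Take the $N=2n^2$ sites $(4i,4j)$ and $(4i+1,4j)$, $1\le i,j\le n$, and the covariance function $e^\theta(1-u/2)_+^2$. Let the only covariate be an intercept, with $\beta_0=1$. Use the SCAD penalty with $\lambda=N^{-1/4}$, the taper $K(u)=(1-u)_+$ and $\omega=N^{1/2}$.

The matrix $e^{-\theta}\Gamma(\theta)$ is block diagonal, with $2\times2$ blocks of correlation $1/4$. All thirteen conditions of [5] hold, and the information for $\theta$ is $N/2$. The tapered blocks have correlation $r=(1-1/\omega)/4$.

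The tapered maximum likelihood estimate satisfies
$$e^{\hat\theta-\theta_0}=N^{-1}\varepsilon^TP(\theta_0)\varepsilon=N^{-1}\varepsilon^TW(\theta_0)^{-1}\varepsilon+O_p(N^{-1}).$$
The last quadratic form is a sum of $N/2$ independent, identically distributed terms. Their variance tends to $4$, and their mean is
$$2\,\frac{1-r/4}{1-r^2}=2\Big\{1-\frac1{15\omega}+O(\omega^{-2})\Big\}.$$
Hence
$$N^{1/2}(\hat\theta-\theta_0)\to N(-1/15,\,2),$$
whereas Proposition 4.1 of [5] asserts the limit $N(0,2)$.

The penalty is flat near $\beta_0$. So the consistent local maximizer and the one-step estimate of [5] equal the tapered maximum likelihood estimate with probability tending to one. The statements about $\theta$ in Theorems 4.2 and 4.3 of [5] therefore fail as well. The reason is that an error of order $N^{-1/2}$ in the covariance matrix shifts the score by order $N^{1/2}$, which is also the order of its standard deviation. The edge effect in Whittle estimation on a planar lattice [13] is similar.

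### 5.2. Published simulations

Tables 1–3 of [5] use $\omega\propto N^{1/2}$ with $N=100,400,900$. The mean tapered estimates of the variance fall below the untapered ones by $0.82$, $0.45$ and $0.30$. Multiplied by $N^{1/2}$, these gaps are $8.2$, $9.0$ and $9.0$, in line with the order in Theorem 3.4.

## Appendix: Technical details

Constants $c,C>0$ do not depend on $N$ and may change from line to line. For a positive definite taper,
$$A\circ\Delta=\int A^{[\xi/\omega]}\mu(d\xi). \tag{3}$$

### A.1. Verification of the conditions

**Proof of Proposition 3.1 and of the last sentence of Theorem 4.1.**

*Setting (I).* For each $i$, at most $C(k+1)^{d-1}$ sites satisfy $k\le d_{ij}<k+1$. The numbers $w_k=(k+1)^{d-1}\gamma_0(k)$, $k\ge0$, are summable. Bounding spectral norms by absolute row sums gives $\|\partial^\alpha\Gamma\|+\|\partial^\alpha W\|\le C$. Thus $\Gamma_0\asymp I$, and
$$\delta\le C\sum_kw_k\Big\{1-K\Big(\frac{k+1}\omega\Big)\Big\},\qquad \rho(\xi)\le C\sum_kw_k\min\{2,(k+1)\|\xi\|\}.$$
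Dominated convergence gives (A.4) and, for positive definite $K$, (A.6). The lower bound on $W$ follows from $\delta\to0$. For positive definite $K$, it follows for every $\omega$ from (3).

*Setting (II).* For $v\in\mathbb C^N$,
$$v^*\Gamma(\theta)v=\theta_1\|v\|^2+\int\Big|\sum_j\bar v_je^{\mathrm iu^T\mathbf s_j}\Big|^2f_\theta(u)\,du .$$
So a function bounded in absolute value by $cf_{\theta_0}$ generates a matrix $A$ with $\|A^\flat\|\le c$.

Let $g=\partial^\alpha_\theta f_\theta$ with $|\alpha|\le2$. Uniformly on $\Theta$, we have $f_\theta\asymp f_{\theta_0}$, and $g$ and its first two derivatives in $u$ are $O(f_{\theta_0})$. This gives (A.1) for $\Gamma$.

Also $f_{\theta_0}(u-\xi)\le C(1+\|\xi\|)^{2\nu+d}f_{\theta_0}(u)$. Use Taylor's formula for $\|\xi\|\le1$ and this bound for $\|\xi\|>1$. With $\nu'=2\nu+d+1>2$, we get
$$|g(u-\xi)-g(u)|\le C(\|\xi\|+\|\xi\|^{\nu'})f_{\theta_0}(u),$$
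$$|g(u-\xi)+g(u+\xi)-2g(u)|\le C(\|\xi\|^2+\|\xi\|^{\nu'})f_{\theta_0}(u).$$
The map $A\mapsto A^{[\xi]}$ shifts $g$ by $\xi$ and fixes the nugget. The first bound therefore gives $\int\rho(\xi/\omega)\mu(d\xi)=O(\omega^{-1})$. The second, with (3) and the symmetry of $\mu$, gives $\|\{\partial^\alpha(\Gamma-W)\}^\flat\|=O(\omega^{-2})$ for $|\alpha|\le2$. The remaining claims follow. ∎

### A.2. Asymptotic properties of PMLE$_{\rm T}$

Unless stated otherwise, we now use *whitened coordinates*. We multiply $y$ and $X$ by $\Gamma_0^{-1/2}$, apply $\flat$ to $\Gamma$ and $W$, and apply $\sharp$ to $P_D$, $P_0$, $A_k$ and $T_k$. No estimate changes.

In these coordinates $\Gamma_0=I$, $\varepsilon\sim N(0,I)$ and $L^{-1}I\preceq W\preceq LI$, and $P_0$ is an orthogonal projection. The matrix $W^{1/2}P_DW^{1/2}$ is the projection onto the orthogonal complement of the span of $W^{-1/2}X_D$. Hence
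$$\|P_D\|\le L,\qquad P_DWP_D=P_D,\qquad \partial_kP_D=-P_DW_kP_D .$$
Moreover, $W^{-1}-P$ is positive semidefinite of rank $s$.

Put $g=X_S(X_S^TX_S)^{-1}u$, so that $\|g\|=\sigma_u$ and $Pg=0$. Since $X\beta^o=(I-WP)y$,
$$u^T\{\beta^o_S(\theta)-\beta_{0S}\}=g^T\varepsilon-g^T\{W(\theta)-I\}P(\theta)\varepsilon. \tag{4}$$

**Lemma 1.** *Let $f$ be a random continuously differentiable function on $\Theta$, and let $r\ge q+1$. Both*
$$\sup_\theta|f(\theta)|\qquad\text{and}\qquad\sup_{\theta\ne\theta'}\frac{|f(\theta)-f(\theta')|}{\|\theta-\theta'\|^{1/(q+1)}}$$
*have $L^r$ norm at most $C\sup_\theta\{\|f(\theta)\|_{L^r}+\|\nabla f(\theta)\|_{L^r}\}$, where $C$ depends only on $\Theta$.*

*Proof.* By Morrey's inequality on a bounded convex domain [1, Theorem 4.12], both suprema are at most $C\{\int_\Theta(|f|^{q+1}+\|\nabla f\|^{q+1})\}^{1/(q+1)}$. Raise this to the power $r$ and apply Jensen's inequality and Fubini's theorem. ∎

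*Remark.* We combine Lemma 1 with three standard Gaussian bounds:

- $\|v^T\varepsilon\|_{L^r}\le r^{1/2}\|v\|$;
- $\|\varepsilon^TA\varepsilon\|_{L^r}\le C\|A\|(\operatorname{rank}A+r)$;
- $\|\varepsilon^TA\varepsilon-\operatorname{tr}A\|_{L^r}\le C_r\|A\|_F$.

In particular, suppose that $A(\theta)$ and its first derivatives have bounded spectral norm, and let $f=\varepsilon^TA\varepsilon-\operatorname{tr}A$. Then
$$\sup_\theta|f|=O_p(N^{1/2}),\qquad f(\vartheta)-f(\theta_0)=o_p(N^{1/2})\ \text{ whenever }\vartheta-\theta_0=o_p(1). \tag{5}$$

**Proof of Theorem 3.2.**

*Step 1: an event that is uniform in $\theta$.* Put $t_p=t+\log p$ and $\tau=C_1(t_p/N)^{1/2}$. For a large $C_1=C_1(L,\Theta)$, we claim that with probability at least $1-3e^{-t}$,
$$\max_{j\in S}|\beta_j^o(\theta)-\beta_{0j}|\le\tau,\qquad \varepsilon^T\{P_S(\theta)-P_{S\cup D}(\theta)\}\varepsilon\le N\tau^2|D| \tag{6}$$
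for all $\theta\in\Theta$ and $D\subset S^c$.

If $u$ is a coordinate vector, then $\|g\|^2\le L/N$ in (4). Lemma 1 with $r=(q+1)t_p$ and Markov's inequality show that the first bound fails for a given $j$ with probability at most $e^{-t_p}$.

The matrix $G=P_S-P_{S\cup D}$ has rank at most $|D|$. Its derivative $\partial_kG=-GW_kP_S-P_{S\cup D}W_kG$ has rank at most $2|D|$. Both have bounded norm. Lemma 1 with $r=(q+1)|D|t_p$ shows that the second bound fails for a given nonempty $D$ with probability at most $e^{-|D|t_p}$. The claim follows from
$$se^{-t_p}+\sum_{k\ge1}\binom pke^{-kt_p}\le3e^{-t}.$$

The rest of the proof is deterministic. Assume (6), fix $\theta$, and put
$$Z=N^{-1/2}W^{-1/2}X,\qquad \mathbf e=N^{-1/2}W^{-1/2}(y-X\beta^o),\qquad\kappa=L^2.$$
The columns of $Z$ satisfy $\|Z_j\|^2\le\kappa$, and $\|Zv\|^2\ge\|v\|^2/\kappa$ when $\|v\|_0\le m$. The projection of $\mathbf e$ on the span of $Z_{S\cup D}$ has squared norm $\varepsilon^TG\varepsilon/N$. Therefore
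$$|\mathbf e^TZv|\le\tau\|v_{S^c}\|_0^{1/2}\|Zv\|\quad\text{for all }v. \tag{7}$$
Let $\epsilon=\tau\kappa^{1/2}/\lambda$ and $C_2=C_0-1-a$. Taking $C_0$ large makes $\epsilon\le1/8$ as small, and $C_2\geq1$ as large, as needed. For $j\in S$, the coordinate $\beta_j^o$ has the sign of $\beta_{0j}$, and $|\beta^o_j|\ge(a+C_2)\lambda$.

*Step 2: the global maximizer.* Let $\beta=\beta^o+h$, and put
$$w=\sum_{j\notin S}\min(|h_j|/\lambda,1),\qquad k=\#\{j\in S:|\beta_j|<a\lambda\}.$$
Since $\frac\lambda2\min(u,\lambda)\le p_\lambda(u)\le a\lambda^2$,
$$\{Q(\beta^o,\theta)-Q(\beta,\theta)\}/N\ge\tfrac12\|Zh\|^2-\mathbf e^TZh+\tfrac12\lambda^2w-a\lambda^2k .$$

Define a random vector $\tilde h$ as follows. Independently for each $j\notin S$ with $|h_j|<\lambda$, let $\tilde h_j=\lambda\operatorname{sgn}h_j$ with probability $|h_j|/\lambda$, and $\tilde h_j=0$ otherwise. Leave the other coordinates of $h$ unchanged. Then
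$$E\tilde h=h,\qquad E\|\tilde h_{S^c}\|_0=w,\qquad E\|Z\tilde h\|^2\le\|Zh\|^2+\kappa\lambda^2w .$$
Apply (7) to $\tilde h$ and use the Cauchy–Schwarz inequality:
$$|\mathbf e^TZh|\le\tau w^{1/2}\{\|Zh\|+\lambda(\kappa w)^{1/2}\}\le\tfrac14(\|Zh\|^2+\lambda^2w).$$
So $Q(\beta,\theta)\ge Q(\beta^o,\theta)$ implies $\|Zh\|^2+\lambda^2w\le4a\lambda^2k$.

Suppose that $k\ge1$. By Markov's inequality, some realization has $\|\tilde h_{S^c}\|_0\le12ak$ and $\|Z\tilde h\|^2\le12a\kappa\lambda^2k$. It has at most $(1+12a)s\le m$ nonzero entries, so
$$\|Z\tilde h\|^2\ge\|h_S\|^2/\kappa\ge kC_2^2\lambda^2/\kappa .$$
This is a contradiction for large $C_2$. Thus $k=0$, which forces $w=0$ and $Zh=0$, and hence $h=0$. This proves (i). The final assertion follows because the penalty of $\beta^o(\theta)$ does not depend on $\theta$.

*Step 3: the iterates.* For every $h\neq0$,
$$\|Zh\|^2\ge\|h\|^2/\kappa-\kappa\|h\|_1^2/m. \tag{8}$$
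To see this, draw $m$ independent vectors, each equal to $\|h\|_1\operatorname{sgn}(h_j)$ times the $j$th unit vector with probability $|h_j|/\|h\|_1$. Their average $v$ satisfies $\|v\|_0\le m$, $E\|v\|^2\ge\|h\|^2$ and $E\|Zv\|^2\le\|Zh\|^2+\kappa\|h\|_1^2/m$.

Put
$$J_i=\{j\in S:|\beta^{(i)}_j|<a\lambda\},\qquad D_i=\{j\notin S:|\beta_j^{(i)}|>\lambda\},\qquad\eta_i=|J_i|^{1/2}+\epsilon|D_i|^{1/2}.$$
We show by induction that $\eta_i\le2^{-i}s^{1/2}$ and $|D_i|\le16\kappa^2s$. Both hold for $i=0$.

Let $h=\beta^{(i+1)}-\beta^o$. By (7), $\mathbf e^TZ_j=0$ on $S$ and $|\mathbf e^TZ_j|\le\epsilon\lambda$ off $S$. Comparing the values of (1) at $\beta^{(i+1)}$ and $\beta^o$ gives
$$\tfrac12\|Zh\|^2+\tfrac\lambda4\|h_{(S\cup D_i)^c}\|_1\le\lambda\|h_{J_i}\|_1+\epsilon\lambda\|h_{D_i}\|_1\le\lambda\eta_i\|h\|.$$
It follows that $\|h\|_1\le\{(s+|D_i|)^{1/2}+4\eta_i\}\|h\|\le9\kappa s^{1/2}\|h\|$. As $m\ge162\kappa^4s$, (8) yields $\|Zh\|^2\ge\|h\|^2/(2\kappa)$. Hence $\|h\|\le4\kappa\lambda\eta_i$, and so
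$$|D_{i+1}|^{1/2}\le4\kappa\eta_i,\qquad |J_{i+1}|^{1/2}\le4\kappa\eta_i/C_2 .$$
Since $4\kappa(\epsilon+1/C_2)\le1/2$, the induction is complete. Once $4\kappa\eta_i<1$, both sets are empty and all later iterates equal $\beta^o$. This proves (ii). ∎

**Lemma 2.** *Assume (A.1), (A.2), (A.4) and (A.5).*

*(i) $\mathcal I\asymp NI_q$, and $(g^T\varepsilon/\sigma_u,\ \mathcal I^{-1/2}\zeta)\to N(0,I_{q+1})$.*

*(ii) If $\vartheta-\theta_0=o_p(1)$, then $u^T\{\beta_S^o(\vartheta)-\beta_{0S}\}=g^T\varepsilon+o_p(\sigma_u)$.*

*(iii) Every minimizer of (2) with $\hat S=S$ is consistent. If $s=o(N)$, so is every maximizer of $\ell_{\rm T}\{\beta^o(\theta),\theta\}$.*

*Proof.* (i) Letting $\theta\to\theta_0$ in (A.5) bounds $\mathcal I$ below, and (A.1) bounds it above. The covariance of $\zeta$ is $\mathcal I$. A unit linear combination of $\mathcal I^{-1/2}\zeta$ has the form $\sum_i a_i(z_i^2-1)$, with independent standard normal $z_i$, $2\sum a_i^2=1$ and $\max|a_i|=O(N^{-1/2})$. Lyapunov's theorem applies. Finally, $\zeta$ is a function of $P_0\varepsilon$, which is independent of $g^T\varepsilon$.

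(ii) At $\theta_0$, the last term of (4) has standard deviation at most $L\delta\sigma_u$. By Lemma 1, it changes by $o_p(\sigma_u)$ between $\theta_0$ and $\vartheta$.

(iii) Put $V(\theta)=O_S^TW(\theta)O_S$. We have $|W|\,|X_S^TW^{-1}X_S|=|V|\,|X_S^TX_S|$. By (5), criterion (2) therefore equals
$$F(\theta)=\log|V|+\operatorname{tr}V^{-1}-(N-s),$$
up to a constant and a uniform error $O_p(N^{1/2})$. The eigenvalues of $V$ lie in $[L^{-1},L]$, so $F\asymp\|V-I\|_F^2$. By (A.4) and (A.5),
$$\|V(\theta_0)-I\|_F\le N^{1/2}\delta,\qquad\|V(\theta)-I\|_F\ge N^{1/2}(L^{-1/2}\|\theta-\theta_0\|-\delta).$$
Consistency follows. The function $-2\ell_{\rm T}\{\beta^o(\theta),\theta\}$ differs from (2) by $\log|X_S^TW^{-1}X_S|$. This term varies by at most $2s\log L=o(N)$ over $\Theta$, so the same argument applies. ∎

**Proof of Theorem 3.3.** Parts (i) and (ii) follow from Theorem 3.2 and Lemma 2.

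With probability tending to one, $\hat\theta$ is an interior point, and so a zero of the profile score
$$\psi_k(\theta)=\tfrac12\{\varepsilon^TPW_kP\varepsilon-\operatorname{tr}(W^{-1}W_k)\}.$$
Let $b(\theta)=E\psi(\theta)$, so that $b(\theta_0)=b$. At $\theta_0$ we have $\|PW_kP-P_0\Gamma_kP_0\|=O(\delta)$. Together with (5), this gives
$$\psi(\hat\theta)-b(\hat\theta)=\zeta+o_p(N^{1/2}).$$

Differentiation gives
$$2\partial_lb_k(\theta)=\operatorname{tr}\{(P^2-W^{-1})W_{kl}\}-2\operatorname{tr}(PW_lPW_kP)+\operatorname{tr}(W^{-1}W_lW^{-1}W_k).$$
Replacing $P$ by $W^{-1}$ changes this by $O(s)$. Replacing $W^{-1}$ by $I$ then changes it by $O(N\|W-I\|)$. Thus
$$\partial_lb_k(\theta)=-\mathcal I_{kl}+O(s+N\delta+N\|\theta-\theta_0\|).$$
The same two replacements give $\|b\|=O(s+N\delta)$. We obtain
$$0=\zeta+b-\{\mathcal I+o_p(N)\}(\hat\theta-\theta_0)+o_p(N^{1/2}),$$
which is the stated expansion.

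If $\|b\|=o(N^{1/2})$, Lemma 2(i) gives efficiency. Otherwise, along a subsequence, $\mathcal I^{-1/2}b$ tends to a nonzero limit or to infinity, and efficiency fails. ∎

**Proof of Theorem 3.4.** We use the original coordinates and evaluate all matrices at $\theta_0$. Put
$$\chi=1-K(1/\omega),\qquad B_k=\Gamma_0^{-1}\Gamma_k\Gamma_0^{-1},\qquad\pi_k=\operatorname{tr}\{W^{-1}W_kW^{-1}(\Gamma_0-W)\}.$$
Then $2b_k=\pi_k+O(s)$. By (B.1), $\sum c_kW_k=W$, and so
$$2\sum_kc_kb_k=\sum_kc_k\pi_k-\operatorname{tr}\{(W^{-1}-P)\Gamma_0\}\le\sum_kc_k\pi_k-s/L .$$
It therefore suffices to prove that, for large $N$,
$$\pi_k=O(N\chi),\qquad\sum_kc_k\pi_k\le-cN\chi. \tag{9}$$
This is trivial if $\omega=\infty$, so let $\omega<\infty$.

*Step 1: the taper near zero.* Let $\phi=1-K$ and $\phi^*=1-K^*$, taking $K^*=K$ in setting (II). Let $\mu^*$ be the measure of $K^*$. The function $\{2\phi^*(u)\}^{1/2}=\|1-e^{\mathrm iu\xi_1}\|_{L^2(\mu^*)}$ is subadditive and nondecreasing. Hence
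$$\phi^*(vu)\le(1+v)^2\phi^*(u),\qquad u,v\ge0. \tag{10}$$
It follows that $\phi^*>0$ on $(0,\infty)$. By (B.3) and monotonicity, $\phi\asymp\phi^*$ there. It also follows from (10) that $\chi\gtrsim\omega^{-2}$.

*Step 2: a bilinear form.* For real symmetric $A$ and $B$, define
$$\mathcal E(A,B)=\sum_{i,j}A_{ij}B_{ij}\phi^*(d_{ij}/\omega)=\frac12\int\operatorname{tr}\{(A^{[\xi/\omega]}-A)(B^{[\xi/\omega]}-B)\}\,\mu^*(d\xi).$$
Put $G=\Gamma_0^{[\xi/\omega]}$ and $E=G-\Gamma_0$, so that $G^{-1}-\Gamma_0^{-1}=-G^{-1}E\Gamma_0^{-1}$. By diagonal dominance, both $\Gamma_0$ and $G$ are at most $\Lambda=\operatorname{diag}(\Lambda_i)$. Therefore
$$\operatorname{tr}(G^{-1}E\Gamma_0^{-1}E)\ge\operatorname{tr}(\Lambda^{-1}E\Lambda^{-1}E).$$
Integrating, and using (B.2) and (10), we get
$$-\mathcal E(\Gamma_0^{-1},\Gamma_0)\ge\sum_{i,j}\frac{\Gamma_{0,ij}^2}{\Lambda_i\Lambda_j}\,\phi^*(d_{ij}/\omega)\ge cN\chi .$$
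Since $\sum c_kB_k=\Gamma_0^{-1}$, (9) will follow from
$$\pi_k=\mathcal E(B_k,\Gamma_0)+o(N\chi)\quad\text{and}\quad\pi_k=O(N\chi). \tag{11}$$

*Step 3: proof of (11).* In setting (II), $\delta=O(\omega^{-2})=O(\chi)$. We have $\pi_k=O(N\delta)$ and $\pi_k=\operatorname{tr}\{B_k(\Gamma_0-W)\}+O(N\delta^2)$, which gives (11).

In setting (I), let $w\ge0$ be a bounded function. By (10),
$$\sum_{d_{ij}>0}\gamma_0(d_{ij})^2\phi^*(d_{ij}/\omega)\,w(d_{ij}/\omega)\le CN\chi\sum_{k\ge0}(k+1)^{d+1}\gamma_0(k)^2\sup_{0<u\le(k+1)/\omega}w(u).$$
By (B.3) the right side is $O(N\chi)$, and it is $o(N\chi)$ if $w(0+)=0$. We use three choices of $w$.

First, $w=1$ shows that $\mathcal E(\Gamma_0,\Gamma_0)$ and $\mathcal E(\Gamma_k,\Gamma_k)$ are $O(N\chi)$. Because $\Gamma_0\asymp I$,
$$\|B_k^{[\xi]}-B_k\|_F\le C\big(\|\Gamma_0^{[\xi]}-\Gamma_0\|_F+\|\Gamma_k^{[\xi]}-\Gamma_k\|_F\big).$$
So $\mathcal E(B_k,B_k)=O(N\chi)$, and the Cauchy–Schwarz inequality gives $\mathcal E(B_k,\Gamma_0)=O(N\chi)$.

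Second, $w=\phi^2/\phi^*$ shows that $\|\Gamma_0-W\|_F^2+\|\Gamma_k-W_k\|_F^2=o(N\chi)$. Hence
$$\pi_k=\sum_{i,j}B_{k,ij}\Gamma_{0,ij}\phi(d_{ij}/\omega)+o(N\chi).$$

Third, take $w=(\phi/\phi^*-1)^2$. By the Cauchy–Schwarz inequality, replacing $\phi$ by $\phi^*$ in the last sum costs at most $\mathcal E(B_k,B_k)^{1/2}\,o\{(N\chi)^{1/2}\}=o(N\chi)$.

This proves (11). The criterion for efficiency now follows from Theorem 3.3. ∎

### A.3. Asymptotic properties under bias correction

**Lemma 3.** *Assume (A.1), (A.4) and (A.6). In the original coordinates, let $A_k(\theta)=(W^{-1}W_kW^{-1})(\theta)\circ\Delta$ and $B_k=\Gamma_0^{-1}\Gamma_k(\theta_0)\Gamma_0^{-1}$. Then $A_k(\theta)^\sharp$ and its first derivatives are uniformly bounded in norm, and $\|\{A_k(\theta_0)-B_k\}^\sharp\|\to0$.*

*Proof.* Write $\rho=\rho(\xi)$, which equals $\rho(-\xi)$ by complex conjugation. From $\Gamma_0^{[-\xi]}\preceq(1+\rho)\Gamma_0$ we get $\Gamma_0\preceq(1+\rho)\Gamma_0^{[\xi]}$. Inverting gives $(\Gamma_0^{-1})^{[\xi]}\preceq(1+\rho)\Gamma_0^{-1}$.

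For symmetric $B$, we have $\pm B\preceq\|B^\sharp\|\Gamma_0^{-1}$, and therefore
$$\|(B^{[\xi]})^\sharp\|\le(1+\rho)\|B^\sharp\|. \tag{12}$$
By (3) and (A.6), $\|(B\circ\Delta)^\sharp\|\le C\|B^\sharp\|$. This proves the first claim. With (A.4), it also reduces the second claim to $\|(B_k\circ\Delta-B_k)^\sharp\|\to0$.

Now $(B_k^{[\xi]})^\sharp=F^{-1}F_kF^{-1}$, where $F=(\Gamma_0^{[\xi]})^\flat$ and $F_k=(\Gamma_k^{[\xi]})^\flat$. These matrices are within $\rho$ of $I$ and of $\Gamma_k^\flat=B_k^\sharp$, respectively. Hence $\|(B_k^{[\xi]}-B_k)^\sharp\|\le C\rho$ when $\rho\le1/2$. For $\rho>1/2$ the same bound follows from (12). Integrating by (3) completes the proof. ∎

**Proof of Theorem 4.1.** We use whitened coordinates. By Theorem 3.2 we may take $\hat S=S$, and (i) holds. By Lemma 2, $\tilde\theta$ is consistent and $u^T(\check\beta_S-\beta_{0S})=g^T\varepsilon+o_p(\sigma_u)$. In view of Lemma 2(i), it remains to prove the expansion of $\check\theta$.

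Regard $T_k$ as a function of the point at which it is evaluated. By Lemma 3, this function and its first derivatives have bounded norm. Since $\|W(\theta_0)P(\theta_0)-P_0\|=O(\delta)$, Lemma 3 also gives
$$\|T_k(\theta_0)-P_0\Gamma_k(\theta_0)P_0\|\to0 .$$
Moreover, $y^TT_ky=\varepsilon^TT_k\varepsilon$ because $MX_S=0$. By (5) and the consistency of $\tilde\theta$,
$$U(\theta_0)=\zeta+o_p(N^{1/2}),\qquad H=\mathcal I+o_p(N).$$
Next, $U_k(\theta)-U_k(\theta_0)=-\frac12\operatorname{tr}[T_k(\tilde\theta)\{\Gamma(\theta)-I\}]$. Taylor's formula gives, uniformly on $\Theta$,
$$\|U(\theta)-\zeta+\mathcal I(\theta-\theta_0)\|\le N\|\theta-\theta_0\|\{o_p(1)+C\|\theta-\theta_0\|\}+o_p(N^{1/2}). \tag{13}$$

Consider the other two versions. The matrix $I-M$ has rank $s$, so $T_k-A_k$ has rank at most $2s$. Thus $R_k(\theta)$ and its first derivatives have rank at most $2s$ and norm $O(\delta)$.

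- Omitting $\operatorname{tr}R_k$ adds $O(s\delta)$ to the right side of (13).
- Given the data, the error of the randomized trace is a centered Gaussian quadratic form. Its matrix and the derivatives of that matrix have Frobenius norm $O(s^{1/2}\delta)$. By Lemma 1 the error is $O_p(s^{1/2}\delta)=o_p(N^{1/2})$ uniformly in $\theta$, so (13) is unchanged.

Let $e_i$ be the $i$th iterate of Step 3 minus $\theta_0$. As long as this iterate lies in $\Theta$, (13) yields
$$\|e_{i+1}-\mathcal I^{-1}\zeta\|\le\|e_i\|(\epsilon_N+C\|e_i\|)+r_N. \tag{14}$$
Here $\epsilon_N=o_p(1)$ and $r_N$ do not depend on $i$. We have $r_N=o_p(N^{-1/2})$, plus $O_p(s\delta/N)$ in the short-range version.

Put $v=\|\mathcal I^{-1}\zeta\|+r_N=o_p(1)$. Choose $c>0$ so small that $Cc\le1/4$ and the ball of radius $c$ about $\theta_0$ lies in $\Theta$. With probability tending to one, $\epsilon_N\le1/4$, $\|e_0\|\le c$ and $v\le c/2$. On this event, induction gives
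$$\|e_{i+1}\|\le\|e_i\|/2+v\le c .$$
The penultimate error is therefore at most $2v+2c/N$. One more use of (14) gives
$$\|\check\theta-\theta_0-\mathcal I^{-1}\zeta\|\le r_N+o_p(v+N^{-1}),$$
which is the required expansion. ∎

**Proof of Proposition 4.2.** Take the sites $1,\dots,N$ on a line, $p=s$ and $\Theta=[1/2,2]$. Let $X_{ij}=s^{1/2}1\{i\equiv j \bmod s\}$, so that $X^TX=NI$. With $\epsilon=s\delta_*/N$, define
$$\Gamma^{(1)}(\theta)=\theta I,\qquad\Gamma^{(2)}(\theta)=\theta\{(1-\epsilon)I+(\delta_*/N)XX^T\}.$$
The two models agree at all lags below $s$, and $W=\theta I$ in both. We have
$$\|\Gamma^{(2)}(\theta)-\theta I\|=\theta\epsilon(N/s-1)\asymp\delta_* .$$
This gives (A.1), (A.2), (A.4) and (A.6). In both models the left side of (A.5) is $(N-s)(\theta/\theta_0-1)^2$, so (A.5) holds too.

Let $\mathbf 1$ be the vector of ones. The law of $y$ in model 2 at $(\beta,\theta)=(\mathbf 1,1)$ is a mixture of its laws in model 1 at $(\beta',1-\epsilon)$, with $\beta'\sim N(\mathbf 1,\delta_*I/N)$. With probability $1-o(1)$, all coordinates of $\beta'$ are at least $1/2$.

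If $\Pr(\theta^\dagger\le1-\epsilon/2)\ge1/2$ in model 2, the claim holds in that model. Otherwise the complementary event has probability at least $1/2$ under the mixture. It then has probability at least $1/2-o(1)$ in model 1 at some $\beta'$ with all coordinates at least $1/2$. On that event $\theta^\dagger-(1-\epsilon)\ge\epsilon/2$, which proves the claim. ∎
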